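\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[scale={0.8,0.85}]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\newenvironment{proof}{\begin{trivlist}
\item[\hspace{\labelsep}{\bf\noindent Proof: }]}{\hfill\rule{2mm}{2mm}\end{trivlist}}

\newcommand{\V}{{\mathsf{V}}}
\newcommand{\E}{{\mathsf{E}}}
\newcommand{\SD}{{\mathsf{SD}}}
\newcommand{\Var}{{\mathsf{Var}}}
\newcommand{\X}{{\mathsf{X}}}
\newcommand{\NP}{{\mathcal{NP}}}
\newcommand{\VPATH}{\mbox{$\V$-{\sf PATH}}}
\newcommand{\VCUT}{\mbox{$\V$-{\sf CUT}}}

\begin{document}

\title{The Complexity of Paths and Cuts for Mean-Risk Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the choice of a path or a cut in a network whose edges have independent random costs. A {\it risk-averse} decision maker minimizes a {\it valuation} $\V$ of the total mean and the total variance; the standard example is $\E+\gamma\cdot\SD$, expectation plus a multiple of standard deviation. For paths, an exact algorithm with running time $n^{O(\log n)}$ has been known since 2006, and it has been open whether polynomial time suffices.

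Call $\V$ {\it curved} if, roughly, one of its level curves is strictly convex at some point. Such a valuation contains a single negative square. We show that this one square can force many distant parts of a solution to agree on many values at once. Two results follow for every curved valuation:
\begin{itemize}
\item \underline{Paths:} Under the Exponential Time Hypothesis, finding an optimal path takes time $n^{\Omega(\log n)}$. This holds already on planar grids, directed or undirected, with weights of $O(\log^2 n)$ bits. The known exponent is therefore optimal up to a constant factor for {\sf (1)} $\E+\gamma\cdot\SD$, {\sf (2)} the probability of missing a deadline with Gaussian travel times, and {\sf (3)} the product of two linear costs.
\item \underline{Cuts:} Finding an optimal $s$--$t$ cut is $\NP$-hard. In particular, robust optimization over an axis-parallel ellipsoid can turn a polynomial-time $0/1$ problem into an $\NP$-hard one.
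\end{itemize}
\end{abstract}

\section{Introduction}

\subsection{Expectation and Risk on Networks}

Suppose that each edge $e$ of a network has a random cost with mean $\mu_e$ and variance $\tau_e$, and that the costs are independent. A set $F$ of edges then has mean $\mu(F)=\sum_{e\in F}\mu_e$ and variance $\tau(F)=\sum_{e\in F}\tau_e$. A traveler who cares only about expectation solves a shortest path problem. One who must arrive on time also cares about the spread of the cost. Following the mean-risk approach of Markowitz~\cite{M52}, she may minimize
\[
\mu(F)+\gamma\sqrt{\tau(F)}\, ,
\]
where $\gamma>0$ measures her aversion to risk. For Gaussian costs this is a quantile of the total cost. It is also the worst-case cost of $F$ when the edge costs are $\mu_e+\xi_e\sqrt{\tau_e}$ and an adversary picks $\xi$ with $\|\xi\|_2\le\gamma$. So the same problem is the robust counterpart of the nominal one under {\it uncorrelated ellipsoidal uncertainty}~\cite{BS04,BK18}.

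The square root destroys additivity: a part of an optimal path need not be optimal. Still, the objective is concave, so its minimum is attained at a vertex of the polygon spanned by the points $(\mu(F),\tau(F))$. Nikolova, Kelner, Brand and Mitzenmacher~\cite{NKBM06} combined this kind of argument with Gusfield's bound~\cite{G80} for parametric shortest paths, and obtained an exact algorithm with running time $n^{O(\log n)}$. Hence the path problem is not $\NP$-hard unless $\NP$ has quasi-polynomial algorithms. Whether it can be solved in polynomial time has remained open. More generally, it has been open whether uncorrelated ellipsoidal uncertainty always preserves the tractability of a $0/1$ problem; see~\cite{BS04} and the survey~\cite{BK18}.

\subsection{Valuations of Mean and Variance}

We treat the objective abstractly, as a function $\V(\mu,\tau)$. If $\V$ is linear, as for $\E+\gamma\cdot\Var$, the problem is no harder than the nominal one. We call $\V$ {\it curved} (Definition~\ref{curved}) when, near the point $(1,1)$, its level curve is a convex parabola up to third-order terms, and a mild monotonicity condition holds. The point $(1,1)$ only fixes the units.

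After an affine change of coordinates, comparing a curved valuation with a threshold amounts to asking whether
\begin{equation}\label{parabola}
a(F)-b(F)^2\ \le\ 0
\end{equation}
for two additive functions $a$ and $b$ (Proposition~\ref{transfer}). Both reductions are carried out for~(\ref{parabola}).

\subsection{Agreement Through Concavity}

A related idea appears in the work of Mavronicolas and Monien~\cite{MM16}, who studied the existence of equilibria in games with risk-averse players. Variance is a linear term minus the square of the mean, and so it is strictly concave along every direction in which the mean changes. They deduced that all strategies in the support of a best response have the same conditional expectation, the {\it Weak-Equilibrium-for-Expectation} property. Together with the fact that risk vanishes only on constants, this supplies the equality constraints in their reductions.

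We too use the fact that variance vanishes only on constants, here to impose equalities along a single path. Suppose that $\nu$ separate stretches of the path each spell out a number $r_\ell$. The variance $\frac1\nu\sum_\ell r_\ell^2-(\frac1\nu\sum_\ell r_\ell)^2$ has the form~(\ref{parabola}), and it vanishes only if all the numbers agree. A path can thus read a variable many times, consistently, without remembering it.

One variable is not enough for hardness, and only one square is available. We therefore place $k$ variables on widely separated scales inside $b$. The square then contains all $\binom k2$ products of two variables, and $a$ must cancel them exactly. Remembering all variables would need a network of size $N^k$, where $N$ is the size of their domain. We cancel the products while remembering only a {\em sum} of variables, in a network of size $(3^kN)^{O(1)}$. The cancellation for one variable is correct as soon as it and the coarser variables are read consistently, so the first inconsistency is always exposed. We call this the {\it Agreement} property (Proposition~\ref{agreement}).

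\subsection{Complexity Results}

\subsubsection{Paths}

For every curved valuation, we reduce constraint satisfaction with $k$ variables over a domain of size $N$ to the path problem on a grid with at most $(3^kkN)^2$ vertices (Theorem~\ref{general paths}). So a polynomial-time algorithm would imply ${\sf FPT}={\sf W[1]}$. Under the Exponential Time Hypothesis (ETH), time $n^{\Omega(\log n)}$ is necessary. For the three valuations in the abstract this matches the known upper bound (Theorem~\ref{concrete paths}). The reduction also shows that an approximation scheme for $\E+\gamma\cdot\SD$ must depend polynomially on $1/\varepsilon$. It gives lower bounds for bipartite matchings and for equilibria of risk-averse routing as well (Corollary~\ref{consequences}).

\subsubsection{Cuts}

A cut can couple any two variables directly, so no recursion is needed and polynomially many variables fit. We show that the $s$--$t$ cut problem in undirected graphs is $\NP$-hard for every curved valuation (Theorem~\ref{cuts}). Unless ${\mathcal P}=\NP$, this answers negatively the general question about uncorrelated ellipsoids.

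\subsection{Significance and Related Work}

The mean-risk spanning tree problem is solvable in polynomial time~\cite{ISNN81}. Nikolova~\cite{N10} gave a fully polynomial-time approximation scheme for $\E+\gamma\cdot\SD$ whenever the nominal problem is tractable. Such schemes for the product of two linear costs are due to Kern and Woeginger~\cite{KW07} and to Goyal, Genc-Kaya and Ravi~\cite{GGR11}. Nikolova and Stier-Moses~\cite{NS14} made $\E+\gamma\cdot\SD$ the objective of the users in a routing game.

The closest earlier lower bounds concern the number of vertices of the polygon. Carstensen showed that it can be $n^{\Omega(\log n)}$ for paths~\cite{C83a} and superpolynomial for cuts~\cite{C83b}. Mulmuley and Shah~\cite{MS01} simplified the construction for paths, and Gajjar and Radhakrishnan~\cite{GR19} made it planar. These results limit the algorithms that list the vertices, but they do not show that finding the best vertex is hard. To our knowledge, no superpolynomial lower bound for arbitrary algorithms was known for the path problem under any standard assumption.

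Our layered network descends from those constructions. From them we take a recursion of logarithmic depth, and a state that accumulates digits by addition. What we add is that the consistent paths lie {\em exactly} on one parabola and all other paths lie strictly above it. This lets us superimpose arbitrary constraints. The realization of Monge-type matrices by grids is a familiar device; compare Abboud and Dahlgaard~\cite{AD16}.

Over general polytopes, Pardalos and Vavasis~\cite{PV91} proved that quadratic programming with one negative eigenvalue is $\NP$-hard, and Matsui~\cite{M96} did so for the product of two linear functions. They too pack many variables into one square by separating scales. Their reductions are free to introduce linear constraints for the products of variables, which paths and cuts do not offer.

\subsection{Organization}

Section~\ref{framework} defines the problems and the curved valuations. Section~\ref{parabolic} passes from~(\ref{parabola}) to a curved valuation. Paths are treated in Section~\ref{paths} and cuts in Section~\ref{cut section}. Section~\ref{epilogue} lists some open problems.

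\section{Networks, Valuations and Curvature}\label{framework}

\subsection{Networks}

Write $[k]=\{1,\ldots,k\}$; logarithms are to base $2$. A {\it network} is a graph with $n$ vertices, two terminals $s$ and $t$, and non-negative rationals $\mu_e$ and $\tau_e$, given in binary, on each edge $e$. The {\it feasible sets} are either the simple $s$--$t$ paths or the $s$--$t$ cuts. Here a cut is the set of edges with exactly one end in $S$, for a vertex set $S$ that contains $s$ and not $t$. We only consider networks in which every feasible set has positive mean and variance.

A {\it grid} has a rectangle of integer points as vertices and joins the points at distance $1$. Its terminals are the upper left and the lower right corner. In the {\it directed grid}, every edge points right or down.

\subsection{Curved Valuations}

A {\it valuation} is a function $\V:(0,\infty)^2\to{\mathbb R}$. A point $(\mu,\tau)$ is {\it accepted} if $\V(\mu,\tau)\le\V(1,1)$, and {\it rejected} otherwise. A feasible set $F$ is accepted if $(\mu(F),\tau(F))$ is. The problems \VPATH\ and \VCUT\ ask whether a given network has an accepted path or an accepted cut, respectively. A lower bound for them applies also to finding a feasible set that minimizes $\V$, provided acceptance can be tested in polynomial time.

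\begin{center}
\fbox{\begin{minipage}{5.9in}
\begin{definition}[Curved Valuation]\label{curved}
The valuation $\V$ is curved if:
\begin{enumerate}
\item[{\sf (C.1)}] Every point with $\mu>1$ and $\tau>1$ is rejected.
\item[{\sf (C.2)}] There are rationals $\rho,\kappa>0$, constants $C>0$ and $0<h_0<1$, and a function $\varphi$ such that for all $|h|\le h_0$, the point $(\mu,1+h)$ is accepted if and only if $\mu\le\varphi(1+h)$, and
\[
\left|\varphi(1+h)-(1-\rho h+\kappa h^2)\right|\ \le\ C\,|h|^3\, .
\]
\end{enumerate}
\end{definition}
\end{minipage}}
\end{center}

\noindent
The following three will be called the {\it standard valuations}:
\begin{enumerate}
\item[{\sf (1)}] $\V=\mu+\gamma\tau^{\alpha}$, for fixed rationals $\gamma>0$ and $0<\alpha<1$. The case $\alpha=\frac12$ is $\E+\gamma\cdot\SD$.
\item[{\sf (2)}] $\V=1-\Phi\left((2-\mu)/\sqrt\tau\right)$, where $\Phi$ is the standard normal distribution function. This is the probability that a Gaussian cost exceeds the deadline $2$.
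\item[{\sf (3)}] $\V=\mu\cdot\tau$.
\end{enumerate}

\begin{lemma}\label{standard}
Each standard valuation is curved. Its rejected points form a convex set that is closed under increasing either coordinate. Acceptance of a rational point can be tested in polynomial time.
\end{lemma}

\begin{proof}
In each case the accepted points are those with $\mu\le\varphi(\tau)$, for a smooth, convex and decreasing function $\varphi$ with $\varphi(1)=1$. For {\sf (1)}, $\varphi(\tau)=1+\gamma-\gamma\tau^\alpha$, so that $\rho=\gamma\alpha$ and $\kappa=\gamma\alpha(1-\alpha)/2$. For {\sf (2)}, $\varphi(\tau)=2-\sqrt\tau$, which is a special case of {\sf (1)}. For {\sf (3)}, $\varphi(\tau)=1/\tau$ and $\rho=\kappa=1$. Taylor's theorem gives {\sf (C.2)}; condition {\sf (C.1)} and the shape of the rejected set are immediate. The test $\mu\le\varphi(\tau)$ becomes a comparison of rationals after a sign check and raising to a fixed power.
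\end{proof}

\subsection{Known Bounds}

Consider the convex hull of the points $(\mu(P),\tau(P))$ over all $s$--$t$ paths $P$, extended upward and to the right. It has $n^{O(\log n)}$ vertices~\cite{G80}, and they can be listed with a constant number of shortest path computations each (cf.~\cite{NKBM06}). For a standard valuation, Lemma~\ref{standard} implies that if all these vertices are rejected, then so is every path. This is the algorithm of~\cite{NKBM06}:

\begin{proposition}[\cite{G80,NKBM06}]\label{upper}
For a standard valuation, \VPATH\ is decidable in time $n^{O(\log n)}$ times a polynomial in the input length.
\end{proposition}

\noindent
We use three further facts. First, ETH implies that there is $\delta>0$ such that $3$-colorability of $m$-vertex graphs cannot be decided in time $O(2^{\delta m})$~\cite{IPZ01}. Second, {\sf CLIQUE} parameterized by the size of the clique is ${\sf W[1]}$-complete~\cite{DF95}. Third, unweighted {\sf MAX CUT} is $\NP$-complete~\cite{GJS76}.

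\section{Parabolic Instances and Their Properties}\label{parabolic}

\begin{center}
\fbox{\begin{minipage}{5.9in}
\begin{definition}[Parabolic Instance]
A parabolic instance consists of a family ${\cal F}$ of sets of edges, a set of edges called anchors, an integer $a_0$, and integers $a_e,b_e$ for each edge $e$, such that:
\begin{enumerate}
\item[{\sf (1)}] Every $F\in{\cal F}$ contains the same number $\Lambda\ge1$ of anchors.
\item[{\sf (2)}] If $e$ is not an anchor, then $a_e\ge0$ and $b_e=0$.
\end{enumerate}
Set $a(F):=a_0+\sum_{e\in F}a_e$ and $b(F):=\sum_{e\in F}b_e$. The excess of $F$ is $\X(F):=a(F)-b(F)^2$. The magnitude of the instance is $W:=\Lambda+|a_0|+\sum_e(|a_e|+|b_e|)$.
\end{definition}
\end{minipage}}
\end{center}

\noindent
Fix a curved valuation and an integer $D\ge\max\{2,\,2(\rho+\kappa),\,1/h_0,\,4C/\kappa\}$. Given a parabolic instance, let $\chi_e$ be $1$ if $e$ is an anchor and $0$ otherwise, and set
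\begin{equation}\label{weights}
\eta:=\frac1{DW^3}\, ,\qquad
\tau_e:=\frac{\chi_e}\Lambda+\eta\, b_e\, ,\qquad
\mu_e:=\frac{\chi_e}\Lambda\Big(1+\kappa\eta^2\big(a_0-\tfrac12\big)\Big)-\rho\eta\, b_e+\kappa\eta^2a_e\, .
\end{equation}
These are rationals with $O(\log(2W))$ bits.

\begin{proposition}[The Transfer Property]\label{transfer}
The weights in~(\ref{weights}) satisfy:
\begin{enumerate}
\item[{\sf (1)}] They are non-negative, and $\mu_e,\tau_e\ge\frac1\Lambda-\frac1{2\Lambda^2}$ for each anchor $e$.
\item[{\sf (2)}] For each $F\in{\cal F}$,
\[
\Big|\,\mu(F)-\varphi(\tau(F))-\kappa\eta^2\big(\X(F)-\tfrac12\big)\Big|\ \le\ \tfrac14\,\kappa\eta^2\, .
\]
\item[{\sf (3)}] A set $F\in{\cal F}$ is accepted if and only if $\X(F)\le0$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $e$ is not an anchor, then $\tau_e=0$ and $\mu_e=\kappa\eta^2a_e\ge0$. If $e$ is an anchor, then $|\tau_e-\frac1\Lambda|\le\eta W$ and $|\mu_e-\frac1\Lambda|\le(\rho+\kappa)\eta W$. Since $W\ge\Lambda$, both bounds are at most $\frac1{2\Lambda^2}$. This proves {\sf (1)}.

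Fix $F\in{\cal F}$ and set $h:=\eta\,b(F)$, so that $|h|\le\eta W\le h_0$. Summing~(\ref{weights}) over $F$ gives
\[
\tau(F)=1+h\qquad\mbox{and}\qquad\mu(F)=1-\rho h+\kappa\eta^2\big(a(F)-\tfrac12\big)\, .
\]
By {\sf (C.2)}, $\varphi(1+h)$ differs from $1-\rho h+\kappa\eta^2b(F)^2$ by at most $C\eta^3W^3=C\eta^2/D\le\kappa\eta^2/4$. This proves {\sf (2)}. Since $\X(F)$ is an integer, {\sf (2)} shows that $\mu(F)-\varphi(\tau(F))$ has the sign of $\X(F)-\frac12$, and {\sf (3)} follows.
\end{proof}

\section{Paths}\label{paths}

We reduce from the following problem.

\medskip\noindent
\begin{tabular}{lp{14cm}}
\hline
\multicolumn{2}{l}{\sf BINARY CSP}\\
{\sc I.:} & Integers $k,N\ge2$ and sets $A_{ij}\subseteq\{0,\ldots,N-1\}^2$ for $1\le i<j\le k$.\\
{\sc Q.:} & Is there $x\in\{0,\ldots,N-1\}^k$ with $(x_i,x_j)\in A_{ij}$ for all $i<j$?\\
\hline
\end{tabular}

\medskip\noindent
Fix an instance, and set
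\[
\Gamma:=3^k,\qquad L:=\Gamma-1,\qquad R:=kN,\qquad Q:=16\,\Gamma^2R^2,\qquad u_p:=Q^{\,k+1-p}\quad(p\in[k+1])\, .
\]
Variable $p$ will be read on the scale $u_p$; so variable $1$ is the coarsest.

\subsection{Schedules and Walks}

The order in which variables are read is given by a word. Let $w_0$ be empty, and for $p\in[k]$ let
\[
w_p\ :=\ w_{p-1}\ (p,+)\ w_{p-1}\ (p,-)\ w_{p-1}\, .
\]
The word $w_p$ has length $3^p-1$. We call $w_k$ the {\it schedule}. If its letter at position $\ell\in[L]$ is $(p,\pm)$, then $\ell$ has {\it level} $p$ and {\it sign} $\sigma_\ell=\pm1$.

\begin{lemma}\label{words}
For $p\in[k]$:
\begin{enumerate}
\item[{\sf (1)}] The schedule has the form $B_0\,h_1\,B_1\cdots h_H\,B_H$, where $h_1<\cdots<h_H$ are the positions of level greater than $p$, and each $B_g$ is a copy of $w_p$.
\item[{\sf (2)}] There are $\nu_p:=2\cdot3^{k-p}$ positions of level $p$. In every word $w_q$, the signs of the letters of level $p$ form a repetition, possibly empty, of $+,-$.
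\item[{\sf (3)}] For $i<j$, the schedule begins with $w_{j-1}\,(j,+)\,w_{i-1}\,(i,+)$. The last of these letters has position $\ell(i,j):=3^{j-1}+3^{i-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Claims {\sf (1)} and {\sf (2)} follow by unfolding the recursion from level $k$ down to level $p$. For {\sf (3)}, note that each $w_q$ is a prefix of $w_{q+1}$. So the schedule begins with $w_{j-1}\,(j,+)\,w_{j-1}$, and $w_{j-1}$ begins with $w_{i-1}\,(i,+)$.
\end{proof}

\noindent
A {\it walk} is a sequence $z=(z_0,\ldots,z_L)$ of {\it states} in $\{0,\ldots,R-1\}$ with $z_0=z_L=0$. Its {\it reading} at position $\ell$ is
\[
r_\ell\ :=\ \sigma_\ell\,(z_\ell-z_{\ell-1})\, ,
\]
an integer with $|r_\ell|<R$. A level is {\it unanimous} if all readings at that level are equal. Lemma~\ref{words}\,{\sf (2)} has two consequences:
\begin{enumerate}
\item[{\sf (W.1)}] If levels $1,\ldots,q$ are unanimous, then the walk has the same state before and after each copy of $w_q$.
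\item[{\sf (W.2)}] For every $x\in\{0,\ldots,N-1\}^k$, there is a walk all of whose readings at level $p$ equal $x_p$, for each $p$. Indeed, level $p$ contributes $0$ or $x_p$ to each partial sum of the $\sigma_\ell r_\ell$, and it contributes $0$ to the total.
\end{enumerate}

We now attach costs to walks. For a position $\ell$ of level $p$, define:
\begin{itemize}
\item $y_\ell:=\sigma_\ell\,u_p/\nu_p$.
\item If $\sigma_\ell=-1$, then $c_\ell:=0$. If $\sigma_\ell=+1$, then $c_\ell:=y_{\ell'}-y_{\ell''}$, where $\ell'$ and $\ell''$ are the nearest positions of level greater than $p$ before and after $\ell$. A term is $0$ if the position does not exist.
\item $J_\ell(\zeta,r):=1$ if $\ell=\ell(i,j)$ for some $i<j$ and $(r,\zeta)\notin A_{ij}$; otherwise $J_\ell(\zeta,r):=0$. The positions $\ell(i,j)$ are distinct, so this is well defined.
\item For states $\zeta,\zeta'$, and with $r:=\sigma_\ell(\zeta'-\zeta)$,
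\begin{equation}\label{matrix}
M_\ell(\zeta,\zeta')\ :=\ \frac{u_p^2}{\nu_p}\,r^2\ +\ 2u_p\,c_\ell\,\zeta\,r\ +\ J_\ell(\zeta,r)\, .
\end{equation}
\end{itemize}
All these numbers are integers, since $\nu_p$ divides $Q$. Since $|y_{\ell'}|,|y_{\ell''}|\le u_{p+1}/2$, we have $|c_\ell|\le u_{p+1}$. Finally, set
\[
a(z):=\sum_{\ell=1}^LM_\ell(z_{\ell-1},z_\ell)\, ,\qquad
b(z):=\sum_{\ell=1}^Ly_\ell\,(z_\ell-z_{\ell-1})\, ,\qquad
\X(z):=a(z)-b(z)^2\, .
\]

\subsection{The Agreement Property}

\begin{proposition}[The Agreement Property]\label{agreement}
Fix a walk $z$.
\begin{enumerate}
\item[{\sf (1)}] If some level is not unanimous, then $\X(z)\ge1$.
\item[{\sf (2)}] If every level $p$ is unanimous, with common reading $x_p$, then $\X(z)$ is the number of pairs $i<j$ with $(x_i,x_j)\notin A_{ij}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\bar r_p$ and $\Var_p$ be the mean and the variance of the reading at a uniformly random position of level $p$. Set
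\[
T_p:=\sum_{q=p+1}^ku_q\,\bar r_q\, ,\qquad
C_p:=\sum_{\ell\ {\rm of\ level}\ p}c_\ell\,z_{\ell-1}\,r_\ell\, ,\qquad
J:=\sum_{\ell=1}^LJ_\ell(z_{\ell-1},r_\ell)\, .
\]
The positions of level $p$ contribute $u_p\bar r_p$ to $b(z)$. Hence
\[
b(z)^2=\sum_{p}\big(u_p^2\,\bar r_p^{\,2}+2u_p\,\bar r_pT_p\big)
\qquad\mbox{and}\qquad
a(z)=\sum_p\Big(u_p^2\big(\Var_p+\bar r_p^{\,2}\big)+2u_pC_p\Big)+J\, ,
\]
so that
\begin{equation}\label{identity}
\X(z)\ =\ \sum_{p=1}^ku_p^2\,\Var_p\ +\ \sum_{p=1}^k2u_p\,\big(C_p-\bar r_pT_p\big)\ +\ J\, .
\end{equation}
The first lemma says that $C_p$ computes the product $\bar r_pT_p$, whatever the finer levels do.

\begin{lemma}\label{exact}
If levels $1,\ldots,p$ are unanimous, then $C_p=\bar r_p\,T_p$.
\end{lemma}

\begin{proof}
Use the decomposition in Lemma~\ref{words}\,{\sf (1)}. By {\sf (W.1)}, the walk has the same state $\zeta_g$ before and after $B_g$; note that $\zeta_0=0$. So the step at position $h_g$ leads from $\zeta_{g-1}$ to $\zeta_g$. With the convention $y_{h_0}=y_{h_{H+1}}=0$, summation by parts gives
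\[
T_p\ =\ \sum_{g=1}^Hy_{h_g}\,(\zeta_g-\zeta_{g-1})\ =\ \sum_{g=0}^H\big(y_{h_g}-y_{h_{g+1}}\big)\,\zeta_g\, .
\]
Each $B_g$ contains exactly one letter $(p,+)$, say at position $\ell$. By definition, $c_\ell=y_{h_g}-y_{h_{g+1}}$. The part of $B_g$ before $\ell$ is a copy of $w_{p-1}$; so $z_{\ell-1}=\zeta_g$, by {\sf (W.1)}. Moreover $r_\ell=\bar r_p$, and the letters $(p,-)$ contribute nothing to $C_p$. Summing over $g$ yields the claim.
\end{proof}

\noindent
The second lemma says that the error is always on a finer scale.

\begin{lemma}\label{small}
For every $p\in[k]$, $\ |C_p-\bar r_pT_p|\le\Gamma R^2\,u_{p+1}$.
\end{lemma}

\begin{proof}
The sum $C_p$ has at most $\nu_p/2\le\Gamma/3$ non-zero terms, each of absolute value at most $R^2u_{p+1}$. Also, $|\bar r_pT_p|\le R^2\sum_{q>p}u_q\le2R^2u_{p+1}$. Since $\Gamma\ge9$, we have $\Gamma/3+2\le\Gamma$.
\end{proof}

\noindent
We return to the proposition. For {\sf (1)}, let $p$ be the smallest level that is not unanimous. The variance of $\nu$ numbers is $\nu^{-2}$ times the sum of the squared differences over all unordered pairs. If they are integers and not all equal, then at least $\nu-1$ pairs differ. Hence
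\[
\Var_p\ \ge\ \frac{\nu_p-1}{\nu_p^2}\ \ge\ \frac1{2\nu_p}\ \ge\ \frac1{2\Gamma}\, .
\]
In the second sum of~(\ref{identity}), the terms of the levels below $p$ vanish by Lemma~\ref{exact}. By Lemma~\ref{small}, the others add up in absolute value to at most
\[
\frac{2\Gamma R^2}Q\sum_{q=p}^ku_q^2\ \le\ \frac{4\Gamma R^2}Q\,u_p^2\ =\ \frac{u_p^2}{4\Gamma}\, .
\]
All variances and $J$ are non-negative. So $\X(z)\ge u_p^2/(4\Gamma)\ge1$.

For {\sf (2)}, all variances vanish, and so does the second sum in~(\ref{identity}), by Lemma~\ref{exact}. So $\X(z)=J$. By Lemma~\ref{words}\,{\sf (3)} and {\sf (W.1)}, position $\ell(i,j)$ is entered in state $x_j$, and its reading is $x_i$. It therefore contributes $1$ to $J$ exactly when $(x_i,x_j)\notin A_{ij}$.
\end{proof}

\noindent
A pair with an entry outside $\{0,\ldots,N-1\}$ belongs to no $A_{ij}$, and every variable occurs in some pair. Together with {\sf (W.2)}, the proposition gives:

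\begin{corollary}\label{walk iff}
The instance of {\sf BINARY CSP} has a solution if and only if some walk $z$ has $\X(z)\le0$.
\end{corollary}

\subsection{General Hardness Result}

\begin{theorem}\label{general paths}
Fix a curved valuation $\V$. An instance of {\sf BINARY CSP} can be transformed, in time $(3^kN)^{O(1)}$, into an equivalent instance of \VPATH\ on a grid with $n\le(3^kkN)^2$ vertices, whose weights are positive and have $O(\log^2n)$ bits. The grid may be taken directed or undirected. For such instances:
\begin{enumerate}
\item[{\sf (1)}] \VPATH\ has no polynomial-time algorithm unless ${\sf FPT}={\sf W[1]}$.
\item[{\sf (2)}] Under ETH, there is $c>0$ such that \VPATH\ has no algorithm with running time $O(n^{c\log n})$.
\end{enumerate}
\end{theorem}

\noindent
A walk may jump between any two states, so the obvious layered graph has many crossings. We remove them by observing that the first term in~(\ref{matrix}) dominates, which makes each $M_\ell$ a Monge matrix.

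\begin{proof}
We begin with this observation.

\begin{lemma}\label{monge}
For each position $\ell$ and all $\zeta,\zeta'\in\{0,\ldots,R-2\}$,
\[
M_\ell(\zeta+1,\zeta'+1)-M_\ell(\zeta+1,\zeta')-M_\ell(\zeta,\zeta'+1)+M_\ell(\zeta,\zeta')\ \le\ 0\, .
\]
\end{lemma}

\begin{proof}
Let $\ell$ have level $p$, and set $\omega:=u_p^2/\nu_p\ge u_p^2/\Gamma$. The first term in~(\ref{matrix}) is $\omega(\zeta'-\zeta)^2$; it contributes $-2\omega$ to the left-hand side. In each of the four entries, the other two terms together have absolute value at most
\[
2u_pu_{p+1}R^2+1\ \le\ \frac{3R^2u_p^2}Q\ =\ \frac{3u_p^2}{16\,\Gamma^2}\ \le\ \frac\omega2\, .
\]
So they contribute at most $2\omega$.
\end{proof}

\noindent
For $i\in\{0,\ldots,R-1\}$, let $\pi_\ell(i):=i$ if $\ell$ is even and $\pi_\ell(i):=R-1-i$ if $\ell$ is odd. Set
\[
M'_\ell(i,j):=M_\ell\big(\pi_{\ell-1}(i),\pi_\ell(j)\big)
\qquad\mbox{and}\qquad
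\Delta_\ell(i,j):=M'_\ell(i,j)-M'_\ell(i,j-1)\quad(j\ge1)\, .
\]
Exactly one of the two indices is reversed. So Lemma~\ref{monge} says that $\Delta_\ell(i,j)$ is non-decreasing in $i$.

\medskip\noindent
\underline{The grid:} Position $\ell$ is represented by a {\it block} of vertices $(\ell,i,j)$, with $i,j\in\{0,\ldots,R-1\}$. In the last block we keep only the vertices with $j=0$. The {\it regular} edges are:
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
{\sf Edge} $e$ & $a_e$ & $b_e$\\
\hline\hline
$(\ell,i,j-1)\to(\ell,i,j)$ & $\Delta_\ell(i,j)$ & $0$\\
\hline
$(\ell,i-1,j)\to(\ell,i,j)$ & $0$ & $0$\\
\hline
$(\ell,R-1,j)\to(\ell+1,j,0)$, for $\ell<L$ & $M'_{\ell+1}(j,0)$ & $(y_\ell-y_{\ell+1})\,\pi_\ell(j)$\\
\hline
\end{tabular}
\end{center}
Set $s:=(1,0,0)$, $t:=(L,R-1,0)$ and $a_0:=M'_1(0,0)$. Place the blocks along a staircase:
\[
\begin{array}{lll}
(2g+1,i,j) & \mbox{in row }gR+i & \mbox{and column }gR+j\, ,\\
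(2g+2,i,j) & \mbox{in row }(g+1)R+j & \mbox{and column }gR+i\, .
\end{array}
\]
Distinct vertices get distinct places, and each regular edge is a unit step to the right or down. Since $L$ is even, $s$ and $t$ are opposite corners of the grid with rows $0,\ldots,LR/2$ and columns $0,\ldots,LR/2-1$, which contains all the blocks. Let $W_0$ be $1+|a_0|$ plus the sum of $|a_e|+|b_e|$ over the regular edges. Give every other edge of the grid the weights $a_e:=2W_0^2$ and $b_e:=0$.

Let ${\cal F}$ be the family of $s$--$t$ paths in the directed grid, and let every edge be an anchor. Each such path has $\Lambda=LR-1$ edges, so this is a parabolic instance.

\begin{lemma}\label{grid}
Some $P\in{\cal F}$ has $\X(P)\le0$ if and only if some walk $z$ has $\X(z)\le0$.
\end{lemma}

\begin{proof}
If $P$ contains an edge that is not regular, then $a(P)\ge2W_0^2-W_0\ge W_0^2>b(P)^2$. So consider a path $P$ of regular edges. It visits the blocks in order. Let it leave block $\ell$ at $(\ell,R-1,j_\ell)$, and set $j_0=j_L=0$. Then $z_\ell:=\pi_\ell(j_\ell)$ defines a walk. Since $z_0=z_L=0$,
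\[
b(P)\ =\ \sum_{\ell=1}^{L-1}(y_\ell-y_{\ell+1})\,z_\ell\ =\ b(z)\, .
\]
The path enters block $\ell$ at $(\ell,j_{\ell-1},0)$, for which it pays $M'_\ell(j_{\ell-1},0)$; for $\ell=1$ this is the constant $a_0$. Inside the block it pays, for each $j\in[j_\ell]$, one term $\Delta_\ell(i,j)$ with $i\ge j_{\ell-1}$. Since $\Delta_\ell$ is non-decreasing in $i$, the total for block $\ell$ is at least
\[
M'_\ell(j_{\ell-1},0)+\sum_{j=1}^{j_\ell}\Delta_\ell(j_{\ell-1},j)\ =\ M'_\ell(j_{\ell-1},j_\ell)\ =\ M_\ell(z_{\ell-1},z_\ell)\, .
\]
Hence $\X(P)\ge\X(z)$.

Conversely, given a walk $z$, set $j_\ell:=\pi_\ell(z_\ell)$. Take the path that, in each block $\ell$, first increases $j$ to $j_\ell$ and then increases $i$ to $R-1$. It attains equality above, so that $\X(P)=\X(z)$.
\end{proof}

\noindent
Now define means and variances by~(\ref{weights}). By Corollary~\ref{walk iff}, Lemma~\ref{grid} and Proposition~\ref{transfer}\,{\sf (3)}, the directed grid has an accepted path if and only if the instance of {\sf BINARY CSP} has a solution.

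In the undirected grid, an $s$--$t$ path outside ${\cal F}$ takes a step left or up, and so it has at least $\Lambda+2$ edges. By Proposition~\ref{transfer}\,{\sf (1)}, its mean and its variance are both at least
\[
(\Lambda+2)\Big(\frac1\Lambda-\frac1{2\Lambda^2}\Big)\ =\ 1+\frac{3\Lambda-2}{2\Lambda^2}\ >\ 1\, .
\]
It is rejected by {\sf (C.1)}. So the undirected instance has the same answer.

The grid has $n=\frac{LR}2(\frac{LR}2+1)\le(3^kkN)^2$ vertices, and $\log n=\Theta(k+\log N)$. Every entry of every $M_\ell$ has absolute value at most $2R^2Q^{2k}$. Hence
\begin{equation}\label{bits}
\log W\ =\ O(k\log Q)\ =\ O\big(k\,(k+\log N)\big)\ =\ O(\log^2n)\, .
\end{equation}
The bounds on the weights and on the time follow. It remains to derive {\sf (1)} and {\sf (2)}.

\medskip\noindent
\underline{Claim {\sf (1)}:} To look for a $k$-clique in a graph with $N$ vertices, let every $A_{ij}$ be the adjacency relation. A polynomial-time algorithm for \VPATH\ would then solve {\sf CLIQUE} in time $2^{O(k)}N^{O(1)}$.

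\medskip\noindent
\underline{Claim {\sf (2)}:} Given a graph with $m\ge2$ vertices, set $k:=\lceil\sqrt m\,\rceil$, and add isolated vertices so that there are $k$ groups of $k$ vertices. Identify the $3$-colorings of a group with $\{0,\ldots,N-1\}$, where $N:=3^k$. Let $A_{ij}$ consist of the pairs of colorings that properly color the subgraph induced by groups $i$ and $j$. This instance has a solution if and only if the graph is $3$-colorable. Here $\log n\le8k$ and $k^2\le4m$. So an algorithm with running time $O(n^{c\log n})$ decides $3$-colorability in time $O(2^{256cm})+2^{O(\sqrt m)}$. For $c<\delta/256$ this contradicts ETH.
\end{proof}

\subsection{Concrete Hardness Results}

Lemma~\ref{standard}, Proposition~\ref{upper} and Theorem~\ref{general paths} together give:

\begin{theorem}\label{concrete paths}
Let $\V$ be {\sf (1)} $\mu+\gamma\tau^\alpha$, with rationals $\gamma>0$ and $0<\alpha<1$, or {\sf (2)} the Gaussian probability of missing the deadline, or {\sf (3)} $\mu\cdot\tau$. Under ETH, the time needed for \VPATH\ on networks with $n$ vertices and weights of polynomial length is $n^{\Theta(\log n)}$. The lower bound holds on directed and on undirected grids.
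\end{theorem}

\noindent
We record three consequences for $\E+\gamma\cdot\SD$. The last concerns the nonatomic routing model of~\cite{NS14}. There, a flow on paths is an {\it equilibrium} if every path with positive flow minimizes mean plus $\gamma$ times standard deviation, evaluated at that flow.

\begin{corollary}\label{consequences}
Let $\V=\mu+\gamma\sqrt\tau$ for a rational $\gamma>0$. Under ETH, there is $c>0$ such that:
\begin{enumerate}
\item[{\sf (1)}] No algorithm finds a path of value at most $1+\varepsilon$ times the optimum in time $(1/\varepsilon)^c$ times a polynomial in the input length.
\item[{\sf (2)}] No algorithm finds a perfect matching of minimum value in a bipartite graph with $n$ vertices in time $n^{c\log n}$ times a polynomial in the input length.
\item[{\sf (3)}] No algorithm lists the paths of an equilibrium flow in time $n^{c\log n}$ times a polynomial in the input length, even with one commodity and with means and variances that do not depend on the flow.
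\end{enumerate}
\end{corollary}

\begin{proof}
Use the directed grids built from $3$-colorability in the proof of Theorem~\ref{general paths}.

For {\sf (1)}, set $\theta:=1+\gamma$ and $\varepsilon:=\kappa\eta^2/(4\theta)$. Here $\V(\mu,\tau)-\theta=\mu-\varphi(\tau)$. If the graph is $3$-colorable, then the optimum is at most $\theta(1-\varepsilon)$, by Proposition~\ref{transfer}\,{\sf (2)}. So the path returned has value below $\theta$. Otherwise every path has value above $\theta$. The input has length $2^{O(\sqrt m)}$, and $1/\varepsilon=2^{O(m)}$ by~(\ref{bits}). A small enough $c$ therefore contradicts ETH.

For {\sf (2)}, make a left copy of each vertex other than $t$ and a right copy of each vertex other than $s$. An edge $v\to v'$ joins the left copy of $v$ to the right copy of $v'$ and keeps its weights. The two copies of each non-terminal are joined by an edge with zero mean and variance. Since the directed grid is acyclic, the perfect matchings correspond to the $s$--$t$ paths, with the same mean and variance. The number of vertices at most doubles.

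For {\sf (3)}, send one unit of flow from $s$ to $t$. As the weights do not depend on the flow, any path used in an equilibrium minimizes $\V$.
\end{proof}

\section{Cuts}\label{cut section}

\begin{theorem}\label{cuts}
For every curved valuation $\V$, \VCUT\ is $\NP$-hard on undirected graphs. For each standard valuation, it is $\NP$-complete.
\end{theorem}

\noindent
A cut pays for separating two vertices, but it cannot be made to pay for keeping them together. We supply the missing negation by reading each variable twice, with opposite signs, and letting the square force the two readings to agree.

\begin{proof}
Membership in $\NP$ for the standard valuations follows from Lemma~\ref{standard}. For hardness we reduce from {\sf MAX CUT}, in the following form. Given a graph $H$ on $[k]$ and an integer $0\le K\le k^2$, is there a $2$-coloring with at most $K$ monochromatic edges?

Set $u_i:=2k\cdot8^{k-i}$ for $i\in[k]$. The network has the terminals $s$ and $t$, and two vertices $v_i$ and $v_i'$ for each $i\in[k]$. Its edges are:
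\begin{itemize}
\item The anchors, which join each non-terminal to $s$ and to $t$. All have $a_e:=0$. The edge $\{v_i,t\}$ has $b_e:=u_i$, the edge $\{v_i',t\}$ has $b_e:=-u_i$, and the others have $b_e:=0$.
\item The edges $\{v_i,v_j'\}$ for all $i\ne j$, with $b_e:=0$. Set $a_e:=2u_iu_j+1$ if $i<j$ and $\{i,j\}$ is an edge of $H$, and $a_e:=2u_iu_j$ otherwise.
\end{itemize}
Set $a_0:=\sum_iu_i^2-\sum_{i\ne j}u_iu_j-K$. Here and below, $\sum_{i\ne j}$ ranges over ordered pairs. Every cut contains exactly $\Lambda=2k$ anchors. So the cuts form a parabolic instance, and $\log W=O(k)$.

Fix a cut $F$. Let $x_i$ be $+1$ if $v_i$ is on the side of $s$ and $-1$ otherwise; define $x_i'$ likewise for $v_i'$. The two readings of variable $i$ are $x_i$ and $-x_i'$. Set
\[
d_i:=\frac{x_i-x_i'}2\qquad\mbox{and}\qquad f_i:=\frac{x_i+x_i'}2\, .
\]
Then $d_i$ is the mean of the two readings, and $f_i^2=1-d_i^2$ is their variance. Let $Z$ be the number of edges $\{i,j\}$ of $H$, with $i<j$, such that $x_i\ne x_j'$.

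\begin{lemma}\label{cut identity}
$\displaystyle\X(F)\ =\ \sum_iu_i^2f_i^2\ -\ \sum_{i\ne j}u_iu_j\,f_if_j\ +\ Z-K$.
\end{lemma}

\begin{proof}
The anchors give $b(F)=\sum_iu_id_i$. The indicator that $\{v_i,v_j'\}$ belongs to $F$ is $(1-x_ix_j')/2$. Hence
\[
a(F)\ =\ \sum_iu_i^2-\sum_{i\ne j}u_iu_j\,x_ix_j'+Z-K\, .
\]
Now $x_ix_j'=(f_i+d_i)(f_j-d_j)$, and the terms $d_if_j-f_id_j$ cancel between the pairs $(i,j)$ and $(j,i)$. So the second sum equals $\sum_{i\ne j}u_iu_j(f_if_j-d_id_j)$. Subtracting $b(F)^2=\sum_iu_i^2d_i^2+\sum_{i\ne j}u_iu_jd_id_j$ yields the claim.
\end{proof}

\noindent
We distinguish two cases.

\medskip\noindent
\underline{Some $f_i$ is non-zero:} Let $p$ be the smallest such index. Since $|f_i|\le1$ for all $i$,
\[
\sum_{i\ne j}u_iu_j\,f_if_j\ \le\ \Big(\sum_{i\ge p}u_i\Big)^2-\sum_{i\ge p}u_i^2\ \le\ \Big(\frac{64}{49}-1\Big)u_p^2\ \le\ \frac{u_p^2}2\, .
\]
By Lemma~\ref{cut identity}, $\X(F)\ge u_p^2/2-K\ge2k^2-K>0$.

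\medskip\noindent
\underline{Every $f_i$ is zero:} Then $x'=-x$, so $Z$ is the number of monochromatic edges of $H$ under the coloring $x$. By Lemma~\ref{cut identity}, $\X(F)=Z-K$. Every coloring arises in this way.

\medskip\noindent
So some cut has $\X(F)\le0$ if and only if the instance of {\sf MAX CUT} is positive. Proposition~\ref{transfer} turns the parabolic instance, in polynomial time, into an equivalent instance of \VCUT.
\end{proof}

\section{Epilogue}\label{epilogue}

Adding standard deviation to expectation has a different effect on each of three classical problems. Spanning trees remain tractable~\cite{ISNN81}. Shortest paths take time $n^{\Theta(\log n)}$ under ETH. Minimum $s$--$t$ cuts become $\NP$-hard. Two ingredients of the proofs may be of use elsewhere.
\begin{itemize}
\item The {\it Agreement} property resembles the use of strict concavity in~\cite{MM16}. A single negative square suffices to keep many variables consistent, provided their products can be cancelled scale by scale.
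\item When every $A_{ij}$ is the full relation, our grid has paths of excess $0$ with $N^k$ distinct values of $b$, and no path of negative excess. So the large polygons of~\cite{C83a,MS01,GR19} can be chosen with $n^{\Omega(\log n)}$ of their vertices on one parabola.
\end{itemize}

Several questions remain. For bipartite matchings we have only the quasi-polynomial lower bound; is that problem $\NP$-hard? Our grids have large treewidth; what is the exact dependence of the exponent on this parameter? Finally, the approximation scheme of~\cite{N10} and Corollary~\ref{consequences} show that the dependence on $1/\varepsilon$ is polynomial. Which polynomial is it?

\end{document}
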